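\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\ee}{{\mathrm{e}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\OOO}{{\mathscr{O}}}
\newcommand{\TTT}{{\mathscr{T}}}
\newcommand{\MMM}{{\mathscr{M}}}
\newcommand{\SSS}{{\mathscr{S}}}
\newcommand{\BBB}{{\mathscr{B}}}
\newcommand{\FFF}{{\mathscr{F}}}
\newcommand{\XXX}{{\mathscr{X}}}
\newcommand{\pp}{{\mathfrak{p}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
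\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Toric modular forms and cyclotomic class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $l\geq 5$. Borisov and Gunnells showed that the ring of toric
modular forms for $\Gamma_1(l)$ is generated by explicit Eisenstein
series of weight one. We determine, in all weights $k\geq 3$, the
algebra that these series generate over their coefficient ring
$\ZZ[1/2l]$. It contains every cusp form of weight at least three and
every modular form of weight at least five. In weights three and four
the quotient is a finite group, which we compute in terms of
Stickelberger ideals; the bound five is sharp.

In particular, over $\CC$ all forms of weight at least three are toric,
at every level. We also determine the toric Eisenstein series of
weight two, which completes the description of the complex ring.
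\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

\subsection{}
In \cite{toric}, Borisov and Gunnells used complete fans to construct a
Hecke-stable subring of the ring of modular forms for $\Gamma_1(l)$,
the ring of \emph{toric forms}. For $l\leq 4$ it contains all forms. For
$l\geq 5$, their main theorem \cite[Theorem 4.11]{toric} says that it is
generated by certain Eisenstein series of weight one, and they asked
which forms it contains.

They later found the cuspidal part. In weight two it is spanned by the
eigenforms of analytic rank zero \cite[Theorem 4.11]{vanish}, and in
higher weight it consists of all cusp forms \cite[\S5]{higher}. They
deduced that all forms of weight $k\geq 3$ are toric if $l$ is prime. For
composite $l$ they obtained this for $k$ beyond an unspecified bound
depending on $l$, left the Eisenstein part open, and observed that an
Eisenstein series of weight two is missing at level $25$.
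Khuri-Makdisi \cite{km} treated the analogous ring for $\Gamma(l)$.
These results are over $\CC$, and rest on the nonvanishing of special
values of $L$-functions. Over $\ZZ[1/l]$, Rustom \cite{rustom} proved
that the ring of all forms for $\Gamma_1(l)$ is generated in weights at
most three.

Here we settle the Eisenstein part, and replace $\CC$ by the smallest
ring that contains the Fourier coefficients of the generators. We prove
the following for every $l\geq 5$.
\begin{itemize}
\item Over $\CC$, all forms of weight $k\geq 3$ are toric. In weight two,
the missing Eisenstein series are those attached to two nontrivial even
characters.
\item Over $\ZZ[1/2l]$, all cusp forms of weight $k\geq 3$ and all forms
of weight $k\geq 5$ are toric.
\item In weights three and four there is a finite obstruction, measured
exactly by the Stickelberger ideals of cyclotomic fields.
\end{itemize}

\subsection{}\label{notation}
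We now make this precise. Let $B(x)$ be the function of period one
that equals $x-\frac12$ for $0<x<1$ and vanishes at $0$. For $a\in\ZZ/l\ZZ$ put
\[
\tilde s_a=-B(a/l)+\sum_{j\geq 1}q^j\sum_{d\mid j}
\bigl(\delta_d^{a\bmod l}-\delta_d^{-a\bmod l}\bigr),
\]
where $\delta_d^{a\bmod l}$ is $1$ if $d\equiv a\bmod l$ and $0$
otherwise. These are modular forms of weight one, and their
coefficients generate $\Lambda=\ZZ[1/2l]$. For a ring
$\Lambda\subset R\subset\CC$, let $\TTT(l,R)=\bigoplus_k\TTT_k(l,R)$ be the
$R$-algebra generated by the $\tilde s_a$. Thus $\TTT(l,\CC)$ is the
ring of toric forms. Let $\MMM_k(l,R)\supset\SSS_k(l,R)$ be the modules
of modular forms and cusp forms of weight $k$ for $\Gamma_1(l)$ with
$q$-expansion in $R[[q]]$.

For $m\mid l$, let $A_m$ be the module of odd functions
$(\ZZ/m\ZZ)^\times\to\Lambda$, modulo the span of the functions
$u\mapsto B(au/m)$, $a\in\ZZ$. This is the minus part of the group ring
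modulo the Stickelberger ideal. By Sinnott's index formula
\cite{sinnott}, its order is the prime-to-$2l$ part of the relative class
number $h_m^-$ of $\QQ(\ee^{2\pi\ii/m})$. Our main result,
Theorem~\ref{main}, says that $\SSS_k(l,\Lambda)\subset\TTT_k(l,\Lambda)$
for all $k\geq 3$, and that
\begin{equation}\label{quotient}
\MMM_k(l,\Lambda)/\TTT_k(l,\Lambda)\;\cong\;
\begin{cases}
\bigoplus_{mn=l,\ n\geq 3}A_m^{\oplus(\varphi(n)-2)}&k=3,\\[2pt]
\bigoplus_{mn=l}A_m\otimes A_n&k=4,\\[2pt]
0&k\geq 5.
\end{cases}
\end{equation}
Here $\varphi$ is Euler's function. For example, $h_{23}^-=3$, so the
quotient has order $3$ for $l=23^2$ and $k=4$. In weight two we
determine the complex space (Theorem~\ref{weighttwo}), but not the
lattice $\TTT_2(l,\Lambda)$.

\subsection{}
The argument of \cite{higher} produces the multiple $L(f,1)f$ of a newform
$f$, which is of no use at a prime $p$ dividing the normalized
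$L$-value. We go up to an auxiliary level, where many more toric forms
are available, and come back down by a trace. This brings in twisted
$L$-values, at the price of two Bernoulli numbers. By a theorem of
Washington these are almost always $p$-adic units, and we show that the
remaining twists suffice. We use no nonvanishing theorem for
$L$-functions of cusp forms.

\subsection{}
The paper is arranged as follows. In \S\ref{trace.sect} we prove that traces
of toric forms are toric, without introducing denominators. In
\S\ref{cusp.sect} we find the values of toric forms at the cusps; this
is where the groups $A_m$ appear. Eisenstein series of weight two are
treated in \S\ref{eis.sect}. In \S\ref{symbol.sect} we prove a generation
theorem for modular symbols, and in \S\ref{main.sect} we apply it to cusp
forms and prove the main theorem. An appendix (\S\ref{appendix})
supplies a fact about the Hecke action modulo $p$.

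\section{Sums over torsion points}\label{trace.sect}

\subsection{}
We work at one prime at a time. Fix a prime $p\nmid 2l$ and an
isomorphism $\CC\cong\overline\QQ_p$. Let $\OOO\subset\CC$ be the
valuation ring, $\pp$ its maximal ideal, and $\FF=\OOO/\pp$. We
abbreviate $\TTT_k(l,\OOO)$, $\MMM_k(l,\OOO)$, $\SSS_k(l,\OOO)$ to
$\TTT_k$, $\MMM_k$, $\SSS_k$. Each is obtained from the corresponding
$\Lambda$-module by extension of scalars. The letter $N$ denotes a
level $N\geq 5$ prime to $p$. We write $a_j(f)$ for Fourier
coefficients, and $f|g=(\det g)^{k-1}(c\tau+d)^{-k}f(g\tau)$ for
$g=\mat abcd$. For the $q$-expansion principle and other standard facts
we refer to \cite{di}.

Let $L=\ZZ\tau+\ZZ$, let $\zeta$ and $\wp$ be its Weierstrass functions,
and let $\eta$ be the real-linear function for which $\zeta-\eta$ is
$L$-periodic. Define functions on $\CC/L$ by
\[
Z=Z_1=\frac{\zeta-\eta}{2\pi\ii},\qquad
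Z_2=\frac{\wp}{(2\pi\ii)^2},\qquad Z_3=\frac{\wp'}{(2\pi\ii)^3},
\]
with the convention $Z_i(0)=0$. The generators used in \cite{toric} are
$s_{a/N}=Z(a/N)$, and
\begin{equation}\label{slash}
s_{a/N}|\gamma=Z\bigl(a(c\tau+d)/N\bigr),\qquad
\gamma=\mat **cd\in SL_2(\ZZ).
\end{equation}
If $x,y\in\frac1N\ZZ$, then $Z(x\tau+y)\in\OOO[[q^{1/N}]]$. Its constant
term is $B(x)$ if $x\notin\ZZ$, and is
\begin{equation}\label{cot}
C(y)=\sum_{b\bmod N}B(b/N)\,\ee^{2\pi\ii by}
\end{equation}
if $x\in\ZZ$. For $y\notin\ZZ$ we have $C(y)=\frac1{2\ii}\cot\pi y$, and $C(0)=0$.

Comparing $q$-expansions gives
$s_{a/l}=-\sum_b\ee^{2\pi\ii ab/l}\tilde s_b$. Hence the $s_{a/l}$ also
generate $\TTT(l,\OOO)$. The Fricke matrix $W=\mat0{-1}l0$ takes
$s_{a/l}$ to $-\tilde s_a$ \cite[\S5]{toric}, so it preserves $\TTT_k$.

\begin{lemma}\label{wp}
Put $X_a=Z_2(a/N)$ and $Y_a=Z_3(a/N)$, and let $\TTT'$ be the graded
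$\OOO$-algebra generated by all $s_{a/N}$, $X_a$, $Y_a$. Then
$X_1-X_2\in\TTT_2(N,\OOO)$, and
$\TTT'_k\cap\OOO[[q]]=\TTT_k(N,\OOO)$ for $k\leq 3$.
\end{lemma}

\begin{proof}
For nonzero residues with $a+b+c=0$, put
$\sigma=s_{a/N}+s_{b/N}+s_{c/N}$. The addition formulas for $\zeta$ and $\wp$ read
\[
X_a+X_b+X_c=\sigma^2,\qquad Y_a-Y_b=-2\sigma(X_a-X_b).
\]
We compute modulo the submodule $\TTT(N,\OOO)$. We have
$X_{a+1}\equiv-X_a-X_1$ for $1\leq a\leq N-2$, so
$X_2\equiv X_4\equiv-2X_1$. Since also $X_4\equiv-2X_2$, we get
$3X_1\equiv0$, and then $X_a\equiv X_1$ for all $a\neq0$. Hence
$Y_a\equiv Y_b$ if $a,b,a+b\neq0$. As $Y_1\equiv Y_2\equiv Y_{-1}=-Y_1$,
all $Y_a\equiv0$. Thus $\TTT'_k=\TTT_k(N,\OOO)+X_1\TTT_{k-2}(N,\OOO)$
for $k=2,3$.

Suppose that $h\in\TTT_{k-2}(N,\OOO)$ and $X_1h\in\OOO[[q]]$. Since
$X_1\in\frac1{12}+\OOO[[q]]$, we have $h/3\in\OOO[[q]]$. It follows that
$h/3\in\TTT_{k-2}(N,\OOO)$. This is clear in weight zero, and holds in
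weight one because the matrix $(a_j(\tilde s_b))_{1\leq j,b<N/2}$ of level $N$ is
unitriangular. Therefore $X_1h=3X_1\cdot h/3\equiv0$.
\end{proof}

The next proof is modelled on the reciprocity law for elliptic Dedekind
sums \cite{sczech}. Over $\CC$, similar sums are treated in
\cite[\S5]{toric} and \cite{km}. What matters for us is that $p$ never
enters a denominator.

\begin{proposition}\label{trace}
Let $P=1/N\in\CC/L$. Let $k\leq3$, $c_1,\dots,c_k\in\ZZ$ and
$P_1,\dots,P_k\in\ZZ P$. If $p\nmid n$, then
\[
\sum_{nQ=0}\ \prod_{i=1}^kZ(c_iQ+P_i)\in\TTT_k(N,\OOO).
\]
\end{proposition}

\begin{proof}
The sum has coefficients in $\OOO$. By Lemma~\ref{wp}, it is enough to prove that
\begin{equation}\label{general}
\sum_{nQ=P_0}\ \prod_{i\geq1}Z_{k_i}(c_iQ+P_i)\in\TTT'_k
\end{equation}
whenever $P_0\in\ZZ P$ and $\sum k_i=k\leq3$. We use induction on $n$, the case
$n=1$ being trivial.

Call an expression $cz+P'$, with $P'\in\ZZ P$, \emph{small} if $|c|<n$ and
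$c$ is either zero or prime to $p$. Adding multiples of $nz-P_0$, we may assume
that every $c_iz+P_i$ is small. Choose $b\in\{1,2\}$ with $b<n$ and
$p\nmid n-b$. Put $\Phi_0=Z(nz-P_0)-nZ(z)$, and for $i\geq1$ put
\[
\Phi_i=\begin{cases}
Z(c_iz+P_i)-\frac{c_i}n\bigl(Z(bz)-Z((b-n)z+P_0)\bigr)&k_i=1,\\
Z_{k_i}(c_iz+P_i)&k_i>1.
\end{cases}
\]
The terms $\eta(z)$ cancel, so the $\Phi_i$ are elliptic functions of
$z$. When $nQ=P_0$, the expression $\Phi_i(Q)$, evaluated with our
convention at the origin, equals $Z_{k_i}(c_iQ+P_i)$.

Let $\delta$ be the characteristic function of $0\in\CC/L$. Fix any
point $Q$ and put $t=2\pi\ii(z-Q)$. For $c\neq0$ and $w=cQ+P'$ we have,
apart from the terms that cancel,
\begin{align*}
Z_1(cz+P')&=\delta(w)(ct)^{-1}+Z_1(w)-Z_2(w)ct-\tfrac12Z_3(w)(ct)^2+O(t^3),\\
Z_2(cz+P')&=\delta(w)(ct)^{-2}+Z_2(w)+Z_3(w)ct+O(t^2),\\
Z_3(cz+P')&=-2\delta(w)(ct)^{-3}+Z_3(w)+O(t).
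\end{align*}
Since $k\leq3$, the error terms do not affect the residue of
$\prod_{i\geq0}\Phi_i\,dt$ at $Q$. This residue is thus an $\OOO$-linear
combination, with coefficients independent of $Q$ and $\tau$, of
monomials in the $\delta(w)$ and $Z_j(w)$. Each monomial has weight $k$
and contains at least one $\delta$.

The monomials whose only $\delta$ is $\delta(nQ-P_0)$, summed over all $Q$,
give $1/n$ times \eqref{general}. Any other monomial contains the
$\delta$ of a nonconstant small expression. The product of its
$\delta$'s is either zero or the characteristic function of a set
$\{dQ=P''\}$, where $P''\in\ZZ P$ and $d$ is the greatest common divisor
of the coefficients of $Q$ in these $\delta$'s. As $d<n$ and $p\nmid d$, the sum of this
monomial over $Q$ lies in $\TTT'_k$ by induction. The sum of all
residues is zero, and \eqref{general} follows.
\end{proof}

\begin{corollary}\label{hecke}
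The module $\TTT_2(N,\OOO)$ is stable under the diamond operators, and
under $T_j$ for $p\nmid j$.
\end{corollary}

\begin{proof}
The diamond operators permute the $s_{a/N}$, so it suffices to consider
$T_r$ for a prime $r\neq p$. Viewing forms as functions of a lattice and a
point, we have
\begin{equation}\label{lattice}
(T_rf)(L,P)=r^{-1}\sum_{L'}f(L',P),
\end{equation}
summed over the $L'\supset L$ of index $r$ modulo which $P$ has order $N$.
Moreover $Z_{L'}(z)=\sum_{w\in L'/L}Z(z+w)$. So for $f=s_{a/N}s_{b/N}$,
the sum over all $r+1$ lattices $L'$ is
\[
\sum_{(c_1:c_2)\in\Proj^1(\FF_r)}\ \sum_{rQ=0}Z(c_1Q+aP)Z(c_2Q+bP),
\]
to which Proposition~\ref{trace} applies. If $r\mid N$, one lattice
must be omitted. It has $L'/L\subset\ZZ P$, so its term also lies in
$\TTT_2(N,\OOO)$.
\end{proof}

\section{Values at the cusps}\label{cusp.sect}

\subsection{}\label{boundary}
Write $U_m=(\ZZ/m\ZZ)^\times$. For $\gamma=\mat**cd\in SL_2(\ZZ)$ put
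$n=\gcd(c,N)$, $m=N/n$, $u=c/n\in U_m$ and $v=d\in U_n$. If $f$ has
level $N$ and weight $k$, the constant term of $f|\gamma$ depends only on these data,
and we denote it by $\partial f(m;u,v)$. Thus $\partial f$ is a function
on $\coprod_{mn=N}U_m\times U_n$, of parity $(-1)^k$ under
$(u,v)\mapsto(-u,-v)$. We call $U_m\times U_n$ the \emph{stratum} $m$;
its cusps have width $m$. From \eqref{slash} and \eqref{lattice} we get
\begin{align}
\partial s_{a/N}(m;u,v)&=\begin{cases}B(au/m)&m\nmid a,\\
C(a'v/n)&a=ma',\end{cases}\label{values}\\
\partial(T_rf)(m;u,v)&=\partial f(m;ru,v)+r^{k-1}\partial f(m;u,rv)
\quad\text{for primes }r\nmid N.\label{heckecusp}
\end{align}

For the rest of this section $N=l$. Writing
$W\gamma=\gamma'\mat n*0m$ with $\gamma'\in SL_2(\ZZ)$, we find
\begin{equation}\label{fricke}
\partial(f|W)(m;u,v)=l^{k-1}m^{-k}\,\partial f(n;v^{-1},-u^{-1}).
\end{equation}
Let $\BBB_k$ be the module of all $\OOO$-valued functions of parity $(-1)^k$. For
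$k\geq3$ the sheaf of cusp forms has no $H^1$, so $\partial$ identifies
$\MMM_k/\SSS_k$ with $\BBB_k$.

Let $\FFF_m^+$ and $\FFF_m^-$ be the modules of even and odd functions
$U_m\to\OOO$. Let $B_m,C_m\subset\FFF_m^-$ be the spans of the
functions $B(au/m)$ and $C(au/m)$ respectively. By \eqref{cot} and Fourier inversion,
$u\mapsto u^{-1}$ interchanges $B_m$ and $C_m$, so
\[
\FFF_m^-/B_m\cong\FFF_m^-/C_m\cong A_m\otimes\OOO.
\]
By \eqref{values}, the restriction of $\partial\TTT_1$ to the stratum $m$
is $B_m+C_n$. Here and below, modules with subscript $m$ consist of functions of
$u$, and those with subscript $n$ of functions of $v$. If $m\geq3$,
then $B_m$ contains the invertible function
$2B(u/m)-B(2u/m)=\pm\frac12$. Hence
\begin{equation}\label{unit}
\FFF_m^+B_m=\FFF_m^-,\qquad\FFF_n^+C_n=\FFF_n^-.
\end{equation}
This holds for all $m$ and $n$, since $\FFF_1^-=\FFF_2^-=0$. As $l\geq5$, one of $m,n$ is at
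least $3$, so $B_m+C_n$ always contains an invertible function.

\subsection{}\label{good}
Fix an auxiliary prime $\lambda>2l$ with $\lambda\equiv1\bmod l$ and
$\lambda\equiv-1\bmod p$. Then $p$ does not divide the order of
$U_{\lambda^\nu}$. For a primitive odd character $\chi$ of conductor $m$, let
$b(\chi)=\sum_u\chi(u)B(u/m)$ be its Bernoulli number. Washington
\cite{washington} proved that the power of $p$ dividing
$h^-_{\lambda^\nu}$ is bounded as $\nu\to\infty$. By the class number
formula, there is therefore a $\nu_0\geq2$ such that $b(\chi)\in\OOO^\times$
for all primitive odd $\chi$ of conductor $\lambda^\nu$ with $\nu\geq\nu_0$.
We call these characters \emph{good}.

An even function $\beta\colon\frac1l\ZZ/\ZZ\to\OOO$ will be regarded as
the element $\beta(u/m)$ of $\BBB_2$. These elements make up
$\bigoplus_m\FFF_m^+$.

\begin{lemma}\label{interval}
Every such $\beta$ agrees with an element of $\partial\TTT_2$ on all
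strata $m>1$.
\end{lemma}

\begin{proof}
Let $\chi$ be good of conductor $M=\lambda^{\nu_0}$. By Proposition~\ref{trace},
\[
h_\chi=\sum_{j\in U_M}\bar\chi(j)\sum_{MQ=0}Z(jQ)Z(Q+1/l)\in\TTT_2.
\]
Put $x=u/m\neq0$ and $Q=(i\tau+i')/M$. At the cusp $(m;u,v)$ the last
factor has constant term $B(x+i/M)$. The constant terms of $Z(jQ)$,
summed over $i'$, give $MB(ij/M)$. Hence
\[
\partial h_\chi=M\,b(\bar\chi)\sum_{i\in U_M}\chi(i)B(x+i/M),
\]
and the factor in front is a unit.

These $\chi$ span, over $\OOO$, the odd functions on $U_M$ that have sum zero
on each class modulo $M/\lambda$. So for every $y$ of exact denominator
$M$ we obtain the function $\rho_y(x)+\rho_y(-x)$, where
$\rho_y(x)=B(x+y)-B(x+y+1/\lambda)$. Now $\rho_y(x)+1/\lambda$ is $1$ if
$-x$ lies in the interval $(y,y+1/\lambda)$ modulo $\ZZ$, and is $0$
otherwise. Since $\lambda>2l$ and $M\geq\lambda^2$, this interval can be
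chosen to contain exactly one prescribed point $x_0$ of $\frac1l\ZZ/\ZZ$, or to contain no
such point. Subtracting, we obtain the sum of the characteristic
functions of $x_0$ and $-x_0$. These sums span the even functions.
\end{proof}

Let $[\infty],[0]\in\BBB_2$ be the characteristic functions of the cusps
$\infty$ and $0$. They lie in the strata $1$ and $l$ respectively.

\begin{lemma}\label{onecusp}
Every element of $\bigoplus_{mn=l}(\FFF_m^++\FFF_n^+)$ lies both in
$\partial\TTT_2+\OOO[\infty]$ and in $\partial\TTT_2+\OOO[0]$.
\end{lemma}

\begin{proof}
Given $a\in U_l$, choose primes $r,r'\neq p$ that are congruent to $a$ modulo $l$
and distinct modulo $p$. By \eqref{heckecusp}, the operator
$(r'T_r-rT_{r'})/(r'-r)$ acts on $\BBB_2$ by the substitution $u\mapsto au$.
By Corollary~\ref{hecke}, this substitution preserves $\partial\TTT_2$.

By Lemma~\ref{interval}, some element of $\partial\TTT_2$ agrees with
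$[0]$ off the stratum $1$. The substitutions act trivially on that
stratum. Taking differences, we see that $\partial\TTT_2$ contains every even
function supported on the stratum $l$ with sum zero. By \eqref{fricke}
the same holds for the stratum $1$. Lemma~\ref{interval} now gives
$\beta\in\partial\TTT_2+\OOO[\infty]$ for all $\beta$.

In particular $[0]+c[\infty]\in\partial\TTT_2$ for some $c$, and the residue theorem
on $X_1(l)$ gives $c=-l$. So the two modules in the statement coincide.
By \eqref{fricke} they also contain $\bigoplus\FFF_n^+$.
\end{proof}

\begin{proposition}\label{cuspvalues}
For $k\geq3$, the module $\BBB_k/\partial\TTT_k$ is isomorphic to the
right-hand side of \eqref{quotient} tensored with $\OOO$.
\end{proposition}

\begin{proof}
The value of $2s_{1/l}-s_{2/l}$ at the cusp $0$ is a unit. The form
$X_1-X_2\in\TTT_2$ vanishes at $0$, and its value at $\infty$ is the unit
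$\xi(1+\xi+\xi^2)/(1-\xi^2)^2$, where $\xi=\ee^{2\pi\ii/l}$. Hence the
evaluations at $0$ and at $\infty$ are linearly independent on
$\TTT_1\otimes\FF$. Every element of $\TTT_1$ is therefore the sum of
one vanishing at $0$ and one vanishing at $\infty$. With
Lemma~\ref{onecusp}, this proves the inclusion $\supset$ in
\begin{equation}\label{image}
\partial\TTT_k=\bigoplus_{mn=l}(\FFF_m^++\FFF_n^+)(B_m+C_n)^{k-2}
\end{equation}
for $k=3$. The opposite inclusion holds because, of three factors taken
from $B_m$ and $C_n$, two come from the same module. Multiplying by
$\partial\TTT_1$, we get \eqref{image} for all $k\geq3$.

For $k=3$, by \eqref{unit}, the summand in \eqref{image} is
\[
(\FFF_m^-\otimes1+B_m\otimes\FFF_n^+)\oplus(1\otimes\FFF_n^-+\FFF_m^+\otimes C_n).
\]
The corresponding quotient is
$\bigl(A_m\otimes(\FFF_n^+/\OOO)\bigr)\oplus\bigl((\FFF_m^+/\OOO)\otimes A_n\bigr)$.
The module $\FFF_n^+/\OOO$ is free of rank $\varphi(n)/2-1$ for $n\geq3$, and is zero
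otherwise. Summing over the strata gives the result.

Next, $B_m^2=\FFF_m^+$ for $m\geq3$. Indeed, Lemma~\ref{interval} gives
$\FFF_m^+\subset(B_m+C_n)^2$. Taking the part even in $u$ and setting
$v=1$, we get $\FFF_m^+\subset B_m^2+\OOO=B_m^2$. By inversion,
$C_n^2=\FFF_n^+$ for $n\geq3$. So for $k=4$ the summand is
\[
(\FFF_m^+\otimes\FFF_n^+)\oplus(\FFF_m^-\otimes C_n+B_m\otimes\FFF_n^-),
\]
with quotient $A_m\otimes A_n\otimes\OOO$. For $k=5$ the summand contains
$(\FFF_m^+\otimes\FFF_n^+)(B_m+C_n)$, which consists of all odd
functions by \eqref{unit}. For $k>5$, multiply by an invertible
element of $B_m+C_n$.
\end{proof}

\section{Eisenstein series of weight two}\label{eis.sect}

\subsection{}\label{eis}
Let $\chi,\psi$ be primitive odd characters of conductors $m,n$, and let $N=mn$. Then
\[
E_{\chi,\psi}=\sum_{j\geq1}q^j\sum_{d\mid j}\chi(j/d)\psi(d)\,d
\]
is a form of weight two, level $N$ and character $\chi\psi$, and is an
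eigenform of every $T_j$. It spans the subspace of $\MMM_2(N,\CC)$ on
which $T_r=\chi(r)+r\psi(r)$ for all primes $r\nmid N$. By
\eqref{heckecusp}, the function $\partial E_{\chi,\psi}$ is supported on
the stratum $m$, where it is a multiple of $\chi(u)\psi(v)$.

\begin{proposition}\label{oddodd}
Suppose that $p\nmid N\varphi(N)$ and $b(\bar\chi)b(\psi)\in\OOO^\times$.
If $p=3$, suppose also that $\chi\psi\neq1$. Then
$E_{\chi,\psi}\in\TTT_2(N,\OOO)$.
\end{proposition}

\begin{proof}
Put $\mu(f)=\sum_{u,v}\bar\chi(u)\bar\psi(v)\,\partial f(m;u,v)$. By
\eqref{heckecusp}, $\mu$ factors through the Hecke-equivariant
projection onto $\CC E_{\chi,\psi}$. Hence
$\mu(T_jf)=a_j(E_{\chi,\psi})\mu(f)$ for all $j\geq1$.

Let $\MMM'$ be the direct summand of $\MMM_2(N,\OOO)$ with character
$\chi\psi$, and let $h\in\TTT_2(N,\OOO)$ be the component of
$s_{1/N}s_{m/N}$ in $\MMM'$. By \eqref{values} and \eqref{cot}, $\mu(h)$ is
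$b(\bar\chi)b(\psi)$ times the Gauss sum of $\bar\psi$, so it is a unit.

By \cite{katz}, a modular form over $\FF$ with $q$-expansion in $\FF[[q^p]]$ is
a power of the Hasse invariant times the $p$-th power of a modular form. In weight two such a
form is zero, unless $p=3$ and it is a multiple of the Hasse invariant,
which has trivial character. So the $a_j$ with $p\nmid j$ span
the dual of $\MMM'\otimes\FF$, and by Nakayama's lemma they span the dual of
$\MMM'$. Write $\mu=\sum_{p\nmid j}c_ja_j$ on $\MMM'$ with $c_j\in\OOO$, and put
$t=\sum c_jT_j$. For all $j\geq1$,
\[
a_j(th)=a_1(tT_jh)=\mu(T_jh)=\mu(h)\,a_j(E_{\chi,\psi}).
\]
Thus $th=\mu(h)E_{\chi,\psi}$, and $th\in\TTT_2(N,\OOO)$ by Corollary~\ref{hecke}.
\end{proof}

The Eisenstein subspace of $\MMM_2(l,\CC)$ is the direct sum of the
eigenspaces $T_r=\chi(r)+r\psi(r)$, where $(\chi,\psi)$ runs over pairs of
primitive characters of equal parity whose conductors have product dividing $l$.

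\begin{theorem}\label{weighttwo}
The Eisenstein part of $\TTT_2(l,\CC)$ is the sum of the eigenspaces for
which $\chi$ and $\psi$ are odd, or at least one of them is trivial. Its codimension
in the Eisenstein subspace is
\[
\sum_{mn=l,\ m,n\geq3}\Bigl(\frac{\varphi(m)}2-1\Bigr)\Bigl(\frac{\varphi(n)}2-1\Bigr).
\]
\end{theorem}

\begin{proof}
By Hecke stability, $\TTT_2(l,\CC)$ is the sum of its cuspidal and
Eisenstein parts. So an Eisenstein series $E$ is toric if and only if
$\partial E\in\partial\TTT_2(l,\CC)$. By \eqref{heckecusp}, if $E$ lies in the
eigenspace $(\chi,\psi)$, then $\partial E$ is a multiple of $\chi(u)\psi(v)$ on each
stratum.

No element of $(B_m+C_n)^2$ has a component $\chi(u)\psi(v)$ with both characters even and
nontrivial. The displayed sum counts these components. If one character
is trivial, then $\partial E=\partial f+c[\infty]$ with $f$ toric, by
Lemma~\ref{onecusp}, and $c=0$ by the residue theorem. If both are
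odd, the eigenspace is spanned by lifts of $E_{\chi,\psi}$. This form is
toric by Proposition~\ref{oddodd}, applied with a large $p$, and lifts of
toric forms are toric \cite[\S5]{toric}.
\end{proof}

For $l=25$ the codimension is one, in agreement with \cite{vanish}.

\section{Twisted modular symbols}\label{symbol.sect}

\subsection{}
Let $\Gamma=\Gamma_1(l)$ and $\Sigma=\Div^0(\Proj^1(\QQ))\otimes\OOO^2$, with
matrices acting on both factors. Write $\{x,y\}=(y)-(x)$, and let
$w_1,w_2$ be the standard basis of $\OOO^2$. The module $H$ of cuspidal
symbols of weight three is the kernel of the map of coinvariants
\[
\Sigma_\Gamma\longrightarrow\bigl(\Div(\Proj^1(\QQ))\otimes\OOO^2\bigr)_\Gamma,
\]
or equivalently the image of $H_1(\Gamma,\OOO^2)$ in $\Sigma_\Gamma$. The target is
free because the widths of the cusps are units. So $H$ is a direct summand
of $\Sigma_\Gamma$. The matrix $\iota=\mat{-1}001$ splits $H$ into
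eigenspaces $H^\pm$.

For a good character $\chi$ of conductor $m$, put
\[
e_\chi=\sum_{a\in U_m}\chi(a)\,\{\infty,a/m\}\otimes w_1.
\]
Since $m\equiv1\bmod l$, some element of $\Gamma$ has second column
$(a,m)$. It shows that $(a/m)\otimes w_1$ is equivalent to $m\,(0)\otimes w_1$ for
every $a\in U_m$. Hence $e_\chi\in H$, and $e_\chi\in H^+$ because $\chi$ is odd.

The use of twists to detect cohomology classes modulo $p$ is familiar from
\cite{as}. Generation of homology by symbols with prime power denominators has been
studied by Sun and by Kim and Sun; see \cite{cuspdist} for recent results and
references. We prove the version that we need. The last step is the
usual proof of Ihara's lemma \cite{ribet}.

\begin{proposition}\label{generate}
For every $\nu_1\geq\nu_0$, the $e_\chi$ with $\chi$ good of conductor at
least $\lambda^{\nu_1}$ span $H^+$.
\end{proposition}

\begin{proof}
Let $\phi\colon\Sigma\to\FF$ be a linear map that is invariant under $\Gamma$
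and $\iota$ and kills these $e_\chi$. By Nakayama's lemma, it suffices to show
that $\phi(H)=0$. Put $V=\Hom(\OOO^2,\FF)$, and let
$[\phi]\in H^1(\Gamma,V)$ be the class of the cocycle
$\gamma\mapsto\phi(\{0,\gamma0\}\otimes\cdot\,)$. It is enough to prove $[\phi]=0$.

Let $G$ be the group of matrices in $GL_2(\ZZ[1/\lambda])$ of positive
determinant that are congruent to $\mat1*01$ modulo $l$. It contains
$\alpha=\mat\lambda001$ and $U=\mat1{1/\lambda}01$, and is generated by
$\alpha$ and $G_1=G\cap SL_2$. We use three known facts.
\begin{enumerate}
\item $G_1$ is generated by its upper and lower triangular unipotent
matrices \cite{vaserstein,liehl}.
\item $G_1$ is the amalgam of $\Gamma$ and $\Gamma^*=\alpha^{-1}\Gamma\alpha$
over their intersection \cite[II.1.4]{trees}.
\item Every subgroup of finite index in $G_1$ is a congruence subgroup \cite{serre}.
\end{enumerate}

\emph{Step 1.} Call $c\in\Sigma$ \emph{flat} if $\phi(U^jc)$ is independent of
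$j\in\ZZ$. The flat symbols form a submodule. It is stable under
$\Gamma\cap\Gamma_0(\lambda^2)$, since for $\gamma$ in this group and any $j$
we have $U^j\gamma\in\Gamma U^{j'}$ for some $j'$. For $\nu\geq\nu_1$, the
function $a\mapsto\phi(\{\infty,a/\lambda^\nu\}\otimes w_1)$ on
$U_{\lambda^\nu}$ is odd. By hypothesis it is then orthogonal to all primitive
characters, so it factors through $U_{\lambda^{\nu-1}}$. Thus
these symbols $\{\infty,a/\lambda^\nu\}\otimes w_1$ are flat.

Let $D=\{|z|_\lambda<\lambda^{\nu_1}\}\subset\Proj^1(\QQ_\lambda)$, and put
$D_g=g^{-1}D$ for $g\in G$. Let $c_0=\{\infty,0\}\otimes w_1$. We claim that
$gc_0$ is flat if $0,\infty\notin D_g$. Write $g=\gamma g'$ with $\gamma\in\Gamma$
and $g'$ upper triangular. As $\gamma\infty\notin D$, we have
$\gamma\in\Gamma_0(\lambda^{\nu_1})$, so $\gamma$ preserves both $D$ and flatness.
Therefore $g'0\notin D$, and $g'c_0$ is a multiple of one of the flat symbols above.
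This proves the claim.

\emph{Step 2.} For $c\in\Sigma$, define $\Sing(c)\subset\Proj^1(\QQ_\lambda)$ as
follows: a point lies outside $\Sing(c)$ if it has a neighborhood
$\Omega$ such that $gc$ is flat for all $g\in G$ with $D_g\subset\Omega$. Then
$\Sing(gc)=g\Sing(c)$, and the singular set of a linear combination lies in the
union of the singular sets of its terms. By Step 1,
$\Sing(c_0)\subset\{0,\infty\}$. Let $\Sing(x,y)$ be the union of
$\Sing(\{x,y\}\otimes w)$ over all $w$, or equivalently over a basis. We claim that
\begin{equation}\label{sing}
\Sing(x,y)\subset\{x,y\}\qquad\text{for all $x,y$ in the orbit $G0$.}
\end{equation}

The $g\in G$ for which $\Sing(0,g0)$ is finite form a subgroup $G'$, and $G'$
contains the lower triangular elements of $G$. The symbol
$\{0,-1\}\otimes w_1$ is a difference of two translates of $c_0$. The
matrix $\mat10{\lambda-1}\lambda\in G$ fixes $0$ and $-1$, and sends
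$w_1$ to $w_1+(\lambda-1)w_2$. Since $p\nmid\lambda-1$, it follows that
$\Sing(0,-1)$ is finite. So $G'$ contains $\mat1{-1}01$ and its conjugates by
powers of $\alpha$, and $G'=G$ by (1).

Thus $\Sing(x,y)$ is finite. For $x\neq y$, it is stable under
$1+(\lambda^j-1)\Pi$, where $\Pi$ is the rational projector with image
$x$ and kernel $y$, and $j>0$ is chosen so that this matrix lies in $G$. The
only finite orbits of this matrix are $\{x\}$ and $\{y\}$. This proves \eqref{sing}.

\emph{Step 3.} The group $\Gamma$ preserves the chordal metric on
$\Proj^1(\QQ_\lambda)$ and permutes the residue discs modulo $\lambda$. Fix
a finite generating set $S=S^{-1}$ of $\Gamma$. By \eqref{sing} and
compactness, there is an $\varepsilon\in(0,1)$ with the following property. If
$s\in S$, if $x,y\in\{0,1\}$, and if $D_g$ has diameter less than
$\varepsilon$ and avoids the residue discs of $x$ and $sy$, then
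$g(\{x,sy\}\otimes w)$ is flat for all $w$.

Fix $g=\mat{\lambda^j}101^{-1}$, with $j$ so large that $D_g$, a disc around
$1$, has diameter less than $\varepsilon$. For $\gamma\in\Gamma$, the set
$D_{g\gamma}=\gamma^{-1}D_g$ has the same diameter. Put $x_\gamma=1$ if
it lies in the residue disc of $0$, and $x_\gamma=0$ otherwise. Then
$D_{g\gamma}$ avoids the residue discs of $x_\gamma$ and of $sx_{\gamma s}$. Hence
$g(\{\gamma x_\gamma,\gamma sx_{\gamma s}\}\otimes w)$ is flat for all $s\in S$ and all $w$.
Summing along a word in $S$, we see that $g(\{0,\gamma x_\gamma\}\otimes w)$ is
flat. If $\gamma\in\Gamma(\lambda)$ then $x_\gamma=0$, and so
\begin{equation}\label{invariant}
\phi\bigl(Ug(\{0,\gamma0\}\otimes w)\bigr)=\phi\bigl(g(\{0,\gamma0\}\otimes w)\bigr)
\qquad\text{for }\gamma\in\Gamma\cap\Gamma(\lambda).
\end{equation}

\emph{Step 4.} The group $G$ acts on
$\mathbf H=\varinjlim_jH^1(\Gamma\cap\Gamma(\lambda^j),V)$. By
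\eqref{invariant}, $[\phi\circ Ug]=[\phi\circ g]$ in $\mathbf H$, so $U$ fixes $[\phi]$.
No group $\Gamma\cap\Gamma(\lambda^j)$ fixes a nonzero vector of $V$. By
inflation and restriction, $H^1(\Gamma',V)=\mathbf H^{\Gamma'}$ for
$\Gamma'=\Gamma$, $\Gamma^*$, $\Gamma\cap\Gamma^*$. Now $\Gamma^*$ is generated
by $\Gamma\cap\Gamma^*$ and $U$, because a Borel subgroup of
$SL_2(\FF_\lambda)$ is maximal. So $[\phi]$ is fixed by both $\Gamma$ and $\Gamma^*$. By
(2) and the Mayer--Vietoris sequence, it comes from $H^1(G_1,V)$.

A cocycle on the finitely generated group $G_1$ with values in $V$ takes finitely many values. By (3)
it factors through a congruence quotient, which we may take to have a direct
factor $SL_2(\ZZ/p^j\ZZ)$ with $j\geq1$. The central element $-1$ of this factor acts on $V$
by $-1$. Since $p$ is odd, $H^1(G_1,V)=0$, and hence $[\phi]=0$.
\end{proof}

\section{Cusp forms and the main theorem}\label{main.sect}

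\subsection{}\label{pairing}
Symbols pair with cusp forms of weight three by
\[
\int_{\{x,y\}\otimes(aw_1+bw_2)}f=\int_x^yf(\tau)(a-b\tau)\,d\tau,
\]
and $\int_{ge}f=\int_ef|g$ when $\det g>0$. The $\OOO$-algebra $\TT$ spanned by the $T_j$
acts compatibly on $\SSS_3$ and on $H$, and commutes with $\iota$. The
pairing $(t,f)\mapsto a_1(tf)$ between $\TT$ and $\SSS_3$ is perfect.

The intersection pairing $(\ ,\ )$ on $H$, formed using the determinant on
$\OOO^2$, is also perfect (see \S\ref{surface}). The adjoint of $t\in\TT$ is
$W^{-1}tW$. This pairing is preserved by $\iota$, which reverses both
the orientation and the determinant. Since $\iota W=-W\iota$, the operator $W$
interchanges $H^+$ and $H^-$.

Let $\langle f,h\rangle=\int_{\Gamma\backslash\mathfrak H}f\bar h\,y\,dx\,dy$.
For a symbol $e$, define a cusp form $h_e$ by
$\langle f,h_e\rangle=\int_ef$ for all $f$. Then
\begin{equation}\label{riemann}
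(e',e)=\pm\frac12\int_{e'}h_{\bar e}\qquad\text{for }e,e'\in H^+\otimes\CC,
\end{equation}
where the bar conjugates coefficients. To see this, put
$\omega_f=f(\tau)\binom\tau1d\tau$, so that
$\int\omega_f\wedge\overline{\omega_h}=4\langle f,h\rangle$. In the
Eichler--Shimura decomposition, the holomorphic part of the
Poincar\'e dual of $e$ is therefore $\pm\frac14\omega_{h_{\bar e}}$. The
antiholomorphic part is its image under $\iota$, and so has the same
integral over $e'$.

\subsection{}
Let $\chi,\psi$ be good characters of conductors $m\neq n$, and let
$N=mn$. Our basic forms are the traces
\[
F_{\chi,\psi}=\sum_{\gamma\in\Gamma_1(lN)\backslash\Gamma}
\bigl(E_{\chi,\psi}\,s_{1/lN}\bigr)\big|\gamma.
\]

\begin{lemma}\label{istoric}
We have $F_{\chi,\psi}\in\TTT_3\cap\SSS_3$.
\end{lemma}

\begin{proof}
Let $P=1/l$. Since $N\equiv1\bmod l$, as $\gamma$ runs over the cosets
the point $(c\tau+d)/lN$ runs over the points $P+Q$ with $Q$ of exact
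order $N$, and $(c\tau+d)/N=lQ$. By Proposition~\ref{oddodd} and \eqref{slash},
$E_{\chi,\psi}|\gamma$ is a fixed quadratic polynomial $E(Q)$ in the $Z(alQ)$,
with coefficients in $\OOO$. So $F_{\chi,\psi}$ is the sum of $E(Q)Z(P+Q)$ over
$NQ=0$, minus the same sum over $(N/\lambda)Q=0$. It lies in $\TTT_3$ by
Proposition~\ref{trace}.

To evaluate at a cusp, replace $P$ by any point $(c\tau+d)/l$ of order
$l$, and write $Q=(i\tau+i')/N$. By \S\ref{eis}, the constant term of
$E(Q)$ vanishes unless $\gcd(i,N)=n$, and is then a fixed multiple of
$\chi(i/n)\psi(i')$. For such $i$ the constant term of $Z(P+Q)$ is
$B(c/l+i/N)$, which does not depend on $i'$. So the sum over $i'$ is zero.
\end{proof}

\begin{proposition}\label{rankin}
There is a unit $\kappa\in\OOO^\times$ such that
\[
F_{\chi,\psi}|W=\kappa\sum_{j\geq1}(T_je_{\bar\psi},e_\chi)\,q^j.
\]
\end{proposition}

\begin{proof}
We write $\doteq$ for equality up to a product of roots of unity, Gauss sums of
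good characters, and integral powers of $2$, $l$, $\lambda$, not depending on $f$ or $j$. Such
factors are units, and so are their complex conjugates. The operator-valued series
$L(s,\chi)=\sum_j\chi(j)T_jj^{-s}$ on $\SSS_3(l,\CC)$ extends to an entire
function. Put $L_1(\chi)=\pi^{-1}L(1,\chi)$ and $L_2(\chi)=\pi^{-2}L(2,\chi)$.

We apply the Rankin--Selberg method as in \cite{shimura}. By Hecke's
formula, $s_{1/lN}$ is $lN/2\pi\ii$ times the value at $s=0$ of
\[
\mathcal G_s=\sum_{(c,d)\equiv(0,1)\bmod lN}(c\tau+d)^{-1}y^s|c\tau+d|^{-2s}.
\]
Let $f\in\SSS_3(l,\CC)$ have character $\epsilon$. For large real $s$,
unfolding shows that the integral of $f\,\overline{E_{\chi,\psi}\mathcal G_s}\,y\,dx\,dy$
over $\Gamma_1(lN)\backslash\mathfrak H$ equals
\[
\frac{\Gamma(s+2)}{(4\pi)^{s+2}}
\sum_{\gcd(d,lN)=1}\frac{\epsilon\bar\chi\bar\psi(d)}{d^{2s+1}}\
\sum_{j\geq1}\frac{a_1(T_jf)\,\overline{a_j(E_{\chi,\psi})}}{j^{s+2}}.
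\]
By Rankin's identity of Euler products, the product of the two sums is
\[
a_1\bigl(L(s+2,\bar\chi)L(s+1,\bar\psi)f\bigr).
\]
That identity is a formal consequence of the relations among the $T_j$, so
$f$ need not be an eigenform. Continuing to $s=0$, we obtain for all cusp forms $f$
\begin{equation}\label{rs}
\langle f,F_{\chi,\psi}\rangle\doteq a_1\bigl(L_2(\bar\chi)L_1(\bar\psi)f\bigr).
\end{equation}

Put $e'_\chi=\sum_{a\in U_m}\chi(a)\mat1{a/m}01(\{\infty,0\}\otimes w_2)$.
The Mellin transform gives
\begin{equation}\label{mellin}
\int_{e_\chi}f\doteq a_1(L_1(\bar\chi)f),\qquad
\int_{e'_\chi}f\doteq a_1(L_2(\bar\chi)f).
\end{equation}
If $lab\equiv-1\bmod m$, then
\[
W\begin{pmatrix}1&a/m\\0&1\end{pmatrix}=
\begin{pmatrix}m&-b\\-la&(1+lab)/m\end{pmatrix}
\begin{pmatrix}1&b/m\\0&1\end{pmatrix}
\begin{pmatrix}0&-1/m\\lm&0\end{pmatrix}.
\]
The first factor on the right lies in $\Gamma$, and the last takes
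$\{\infty,0\}\otimes w_2$ to $m^{-1}\{\infty,0\}\otimes w_1$. Hence
$We'_\chi\doteq e_{\bar\chi}$.

By \eqref{rs} and \eqref{mellin},
$F_{\chi,\psi}\doteq L_1(\bar\psi)^*h_{e'_\chi}$, where the star denotes the
Petersson adjoint. Since $(T_j^*h)|W=T_j(h|W)$ and $h_e|W=-h_{We}$, we get
$F_{\chi,\psi}|W\doteq L_1(\psi)h_{e_{\bar\chi}}$. Finally, \eqref{mellin} and
\eqref{riemann} give
\[
a_j(F_{\chi,\psi}|W)\doteq a_1\bigl(L_1(\psi)T_jh_{e_{\bar\chi}}\bigr)
\doteq\int_{T_je_{\bar\psi}}h_{e_{\bar\chi}}\doteq(T_je_{\bar\psi},e_\chi).
\qedhere
\]
\end{proof}

\begin{proposition}\label{cuspforms}
We have $\SSS_k\subset\TTT_k$ for all $k\geq3$.
\end{proposition}

\begin{proof}
\emph{Case $k=3$.} The forms $F_{\chi,\psi}|W$ lie in $\TTT_3\cap\SSS_3$. Suppose
that they do not span $\SSS_3$. By Nakayama's lemma, duality and
Proposition~\ref{rankin}, there is a $t\in\TT\smallsetminus\pp\TT$ such that
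$(te_{\bar\psi},e_\chi)\in\pp$ for all good $\chi,\psi$ of different
conductors. By Proposition~\ref{generate}, finitely many $e_\chi$ span
$H^+$, and so do the $e_{\bar\psi}$ whose conductors exceed those of these
$\chi$. The pairing is perfect on $H^+$, so both $t$ and its adjoint
$W^{-1}tW$ map $H^+$ into $\pp H^+$. Since $WH^+=H^-$, we get
$tH\subset\pp H$. This contradicts Proposition~\ref{faithful}.

\emph{Case $k>3$.} It suffices to show that $\TTT_1\otimes\SSS_{k-1}\to\SSS_k$ is
onto modulo $\pp$. On the curve $X_1(l)_\FF$, let $K$ be the canonical bundle and $\omega$
the bundle of forms of weight one. Then
$\SSS_k\otimes\FF=H^0(K\omega^{k-2})$, and $\TTT_1\otimes\FF$ is a subspace of
$H^0(\omega)$ of dimension $\lfloor(l-1)/2\rfloor$. This subspace has no base point at a cusp,
by \S\ref{boundary}. It has none elsewhere, since $X_1-X_2\in\TTT_2$ is
the difference $x(P)-x(2P)$ of Weierstrass coordinates, which is nonzero
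for a point $P$ of order $l$.

For $l=5,6$ the curve is $\Proj^1$ and $\omega$ has degree one, so the claim is clear. For
$l\geq7$, choose a three-dimensional subspace $I\subset\TTT_1\otimes\FF$ without base points.
The Koszul complex
\[
0\to K\omega^{k-5}\to I^*\otimes K\omega^{k-4}\to I\otimes K\omega^{k-3}\to K\omega^{k-2}\to0
\]
is exact. So the last map is onto on sections provided that the first is onto on
$H^1$. By Serre duality, this asks that
$I\otimes H^0(\omega^{4-k})\to H^0(\omega^{5-k})$ be injective, which is true for all $k\geq4$.
\end{proof}

\begin{theorem}\label{main}
Let $l\geq5$, $k\geq3$ and $\Lambda=\ZZ[1/2l]$. Then
$\SSS_k(l,\Lambda)\subset\TTT_k(l,\Lambda)$, and the quotient
$\MMM_k(l,\Lambda)/\TTT_k(l,\Lambda)$ is given by \eqref{quotient}. In particular:
\begin{enumerate}
\item $\TTT_k(l,\CC)=\MMM_k(l,\CC)$ for all $k\geq3$.
\item $\TTT_k(l,\Lambda)=\MMM_k(l,\Lambda)$ for all $k\geq5$, and for all
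$k\geq3$ if $l$ is prime.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $p\nmid2l$, Proposition~\ref{cuspforms} gives $\SSS_k\subset\TTT_k$.
Hence $\MMM_k/\TTT_k\cong\BBB_k/\partial\TTT_k$, which was computed in
Proposition~\ref{cuspvalues}. Inclusions between finitely generated
$\Lambda$-modules, and their elementary divisors, can be read off after
tensoring with $\OOO$ for all $p$. This proves the first assertions. The
rest follows because each $A_m$ is finite and $A_1=0$.
\end{proof}

\begin{remark}
Both bounds are sharp. Statement (1) fails for $k=2$ by
Theorem~\ref{weighttwo}, and the equality in (2) fails for $k=4$ and $l=529$.
Since $h_m^-=1$ for $m<23$, the first level with a nonzero quotient is
$l=115$, where it is $(\ZZ/3\ZZ)^2$ in weight three.
\end{remark}

\begin{remark}
Modular forms of weight at least two commute with base change. So over
any field of characteristic not dividing $2l$, every cusp form of weight at least three
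and every form of weight at least five is a polynomial in the $\tilde s_a$.
Moreover, the $\tilde s_a$ define a closed embedding of $X_1(l)$, in the model
with a rational cusp $\infty$, into projective space over $\Lambda$. Over
$\CC$ and for prime $l$, this embedding is studied in \cite{bgp}.
\end{remark}

\section{Appendix: the Hecke action modulo $p$}\label{appendix}

\subsection{}\label{surface}
Let $\XXX\to X_1(l)$ be the universal generalized elliptic curve over
$\ZZ_p$, in the model where the cusp $\infty$ is rational. We recall some
standard facts about it \cite{deligne,scholl}. It is a smooth projective surface over
$\ZZ_p$, and $H^0(\XXX,\Omega^2)=\SSS_3(l,\ZZ_p)$. The zero section and the
components of the fibres span a sublattice of
$H^2_{\mathrm{et}}=H^2(\XXX_{\overline\QQ_p},\ZZ_p)$. Up to sign, its discriminant is
the product of the widths of the cusps, which is a unit. Its orthogonal
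complement $H_{\mathrm{par}}$ is therefore a direct summand on which the cup product is
perfect. By the Leray spectral sequence, $H_{\mathrm{par}}$ is the parabolic
cohomology of $\Gamma$ with coefficients in $\ZZ_p^2$, and
$H_{\mathrm{par}}\otimes\OOO$ is dual to $H$. The operators $T_j$ on $H_{\mathrm{par}}$, extended by zero, and on
$H^0(\XXX,\Omega^2)$ are induced by the same algebraic correspondences on the generic fibre.

For $p\geq5$ the following result is due to Edixhoven
\cite[Theorem 5.2]{edixhoven}; see \cite{wiese} for the ordinary part when $p=3$. A theorem of
Bhatt, Morrow and Scholze allows us to treat all odd $p$ together.

\begin{proposition}\label{faithful}
The algebra $\TT/\pp\TT$ acts faithfully on $H/\pp H$.
\end{proposition}

\begin{proof}
Both fibres of $\XXX$ over $\ZZ_p$ have $h^{0,1}=h^{1,0}=g$, the genus of $X_1(l)$. For
$h^{0,1}$ this follows from $H^0(\omega^{-1})=0$. For $h^{1,0}$, note that the
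restriction of a global $1$-form to the smooth elliptic fibres is killed by the
Kodaira--Spencer map, which is injective; so the form comes from the
base. Serre duality and the constancy of Euler characteristics now show that
the two fibres have the same Hodge numbers. Hence the Hodge cohomology
of $\XXX$ is free, and the Hodge spectral sequence degenerates. So the groups
$H^i_{\mathrm{dR}}(\XXX/\ZZ_p)=H^i_{\mathrm{crys}}$ are torsion-free, and
$H^0(\XXX,\Omega^2)$ is saturated in $H^2_{\mathrm{crys}}$.

By \cite[Theorem 1.1(iii)]{bms} and the precise statement that follows it, if
$H^2_{\mathrm{crys}}$ and $H^3_{\mathrm{crys}}$ are torsion-free, then the
lattice $H^2_{\mathrm{crys}}\subset D_{\mathrm{crys}}(H^2_{\mathrm{et}}[1/p])$ is obtained
functorially from the Galois lattice $H^2_{\mathrm{et}}$, as the reduction of
its Breuil--Kisin module. Thus every Galois-equivariant endomorphism of
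$H^2_{\mathrm{et}}$ preserves $H^2_{\mathrm{crys}}$.

Now let $t$ be an element of the Hecke algebra over $\ZZ_p$ with
$tH_{\mathrm{par}}\subset pH_{\mathrm{par}}$. Then $t/p$ is such an endomorphism. It
preserves $H^2_{\mathrm{crys}}$, and therefore $\SSS_3(l,\ZZ_p)$. By the duality
between forms and Hecke operators, $t$ is divisible by $p$ in the Hecke
algebra. This proves faithfulness over $\FF_p$, and the proposition follows by
extending scalars to $\FF$.
\end{proof}

\end{document}
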